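\documentclass[twocolumn,floatfix,aps]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\fPQ}{f_{\rm PQ}}
\newcommand{\cN}{{\cal N}}
\newcommand{\TRH}{T_{\rm RH}}
\newcommand{\GeV}{\;{\rm GeV}}

\begin{document}

\title{Neutral pions and axions in large extra dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If the QCD axion propagates in $\delta$ large extra dimensions of radius $R$, many of its Kaluza-Klein modes are nearly degenerate with the neutral pion and mix with it resonantly. We use these modes to bound the Peccei-Quinn scale $\fPQ$. The NA62 search for invisible $\pi^0$ decays gives $\fPQ\gtrsim5\times10^{14}$ GeV for two extra dimensions with gravitational scale $M_H=100$ TeV, and $\fPQ\gtrsim9\times10^{16}$ GeV for three with $M_H=1$ TeV. The solar $^{57}$Fe search gave $10^6$ GeV in both cases. The same modes are produced in the early Universe and decay to photons with a power law in time. For reheating temperatures down to 5.96 MeV, and without faster invisible decays, Planck data then give a limit that is independent of $E/N$ and linear in the number of modes, while the supernova limit grows only as its square root. For $\delta=1$ and $2.2\;{\rm nm}\le R\le0.2\;\mu$m we find $\fPQ\gtrsim4\times10^{15}\,(R/{\rm nm})$ GeV, four to five orders of magnitude beyond SN 1987A. For the two models above, the excluded range reaches the Planck mass.
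\end{abstract}

\maketitle

\textit{Introduction.}---In theories with $n$ large extra dimensions \cite{Ark98}, the QCD axion may propagate in $\delta\le n$ of them. It then appears on our brane as a tower of Kaluza-Klein (KK) modes, all coupled through the same Peccei-Quinn (PQ) scale $\fPQ$ \cite{Cha99,Die00,Dil00}. Horvat, Kr\v{c}mar, and Laki\'{c} \cite{Hor01} summed this tower in two searches for solar axions from $^{57}$Fe and $^7$Li. Their best limit was $\fPQ\gtrsim10^6$ GeV. It applies to hadronic axions even for the anomaly ratio $E/N=2$, where the photon coupling almost cancels.

Solar KK axions with a photon coupling have since been constrained more tightly \cite{Bas21}. The strongest limit that does not need this coupling comes from the cooling of supernova (SN) 1987A \cite{Ark98,Cha99,Die12}. In order of magnitude it is
\begin{equation}
 \fPQ\gtrsim10^9\GeV\,(30\;{\rm MeV}\times R)^{\delta/2}\;.
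 \label{sn}
\end{equation}
Relic KK axions were considered in Refs.~\cite{Cha99,Die12}, and recently, for a tower coupled only to photons, in Ref.~\cite{Lan26a}. The idea that even the lowest reheating temperature leaves a detectable population has been applied to KK gravitons \cite{Hal99,Lan26b} and to a single heavy axion \cite{Lan22}.

In this paper we show that the modes near the $\pi^0$ mass lead to much stronger limits. Resonant mixing of one axion with the pion is well known \cite{Bau21,Bli26}. The invisible width that a particle acquires by mixing with a tower was found for the Higgs boson in Ref.~\cite{Giu01}, and our laboratory limit carries that idea over to the pion. Our main result concerns the later decay of the resonant modes. Their lifetimes span many orders of magnitude, so that some of them decay just after recombination even if $\fPQ$ is as large as $M_{\rm Pl}=1.22\times10^{19}$ GeV.

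\textit{QCD axions and the neutral pion.}---Consider a hadronic axion field $a$ with the coupling $(\alpha_s/8\pi)\,\theta\,G\tilde G$, where $\theta=a/\fPQ$. An isospin-symmetric chiral rotation moves $\theta$ into the light-quark masses. The leading-order chiral potential becomes
\begin{align}
 V=-\frac{m_\pi^2f_\pi^2}{m_u+m_d}\Big[&m_u\cos\Big(\frac{\pi^0}{f_\pi}-\frac\theta2\Big)\nonumber\\
 &+m_d\cos\Big(\frac{\pi^0}{f_\pi}+\frac\theta2\Big)\Big]\;.
\end{align}
It contains the mixing term $\epsilon\,m_\pi^2\,a\pi^0$, with
\begin{equation}
 \epsilon=\frac{\kappa f_\pi}{2\fPQ}=\frac{0.0162\GeV}{\fPQ}\;,\qquad
 \kappa=\frac{m_d-m_u}{m_d+m_u}\;.
\end{equation}
We use $m_u/m_d=0.48$ \cite{Gri16}, $f_\pi=92.1$ MeV, $m_\pi=134.98$ MeV, and $\Gamma_\pi=\alpha^2m_\pi^3/64\pi^3f_\pi^2=7.8$ eV.

For a mode of mass $m=xm_\pi$, the two-photon amplitude in units of $\alpha/2\pi\fPQ$ is the sum of a contact term $E/N-5/3$ and a pion-exchange term $-\kappa/(1-x^2)$. Higher orders replace $5/3+\kappa$ by 1.92 \cite{Gri16}. The amplitude is therefore $\kappa(c-q)$ \cite{Bau21}, where
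\begin{equation}
 c=\frac{E/N-1.92}{\kappa}\;,\qquad q=\frac{x^2}{1-x^2}\;.
\end{equation}
No choice of $E/N$ cancels the pole. We take $0\le E/N\le3.9$, so that $|c|<5.7$. This includes the values $0$, $2$, and $8/3$.

\textit{Axions in large extra dimensions.}---We count the modes of a flat torus as in Ref.~\cite{Hor01}. Each pair of opposite KK momenta gives one real field $a_j$ that couples to the brane with strength $\sqrt2/\fPQ$. The number of these fields in $dx$ is $\frac12\cN x^{\delta-1}dx$, with
\begin{equation}
 \cN=\frac{2\pi^{\delta/2}}{\Gamma(\delta/2)}\,(m_\pi R)^\delta\;.
\end{equation}
For $\delta\ge2$ we take the shape of the torus to be generic, so that the accidental degeneracies of an exactly cubic lattice are split by more than the widths of the modes.

Away from the pole, the two-photon width of $a_j$ is
\begin{equation}
 \Gamma_j=2\epsilon^2\,\Gamma_\pi\,x^3(q-c)^2\;.
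 \label{off}
\end{equation}
Near the pole, $a_j$ has a pion component $\vartheta_j=\sqrt2\,\epsilon m_\pi^2/(m_j^2-m_\pi^2+im_\pi\Gamma_\pi)$. With $\Delta=m_j-m_\pi$,
\begin{equation}
 \Gamma_j=|\vartheta_j|^2\Gamma_\pi
 =\frac{\epsilon^2m_\pi^2}{2}\,\frac{\Gamma_\pi}{\Delta^2+\Gamma_\pi^2/4}\;.
 \label{pole}
\end{equation}

\textit{Limit on $\fPQ$ from the NA62 experiment.}---A source of neutral pions produces $a_j$ with relative probability $|\vartheta_j|^2$. Integrating over the Lorentzian, we obtain the apparent invisible branching ratio
\begin{equation}
 B=\sum_j|\vartheta_j|^2=\frac{\pi\cN\epsilon^2m_\pi}{2\Gamma_\pi}
 =7.1\times10^3\,\cN\,\frac{{\rm GeV}^2}{\fPQ^2}\;.
 \label{B}
\end{equation}
For $\delta=1$ the spacing $1/R$ can exceed $\Gamma_\pi$, and the sum must be done exactly. This multiplies Eq.~(\ref{B}) by
\[
 \frac{\sinh\pi\Gamma_\pi R}{\cosh\pi\Gamma_\pi R-\cos2\pi m_\pi R}\ge
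 \tanh\frac{\pi\Gamma_\pi R}{2}\equiv\eta\;.
\]
For the towers with $\delta\ge2$ considered here, many levels lie within $\Gamma_\pi$ and we set $\eta=1$.

NA62 finds $B<4.4\times10^{-9}$ at the 90\% confidence level \cite{NA62}. At this value each mode has a proper decay length above 5 m and a boost of several hundred, so it leaves the detector. Hence
\begin{equation}
 \fPQ\gtrsim1.3\times10^6\GeV\,\sqrt{\eta\,\cN}\;.
 \label{lab}
\end{equation}
The largest width in Eq.~(\ref{pole}), divided by the mean level spacing, equals $2B/\pi$. The smallness of $B$ therefore also justifies treating the modes as independent particles.

\textit{Relic KK axions.}---We assume that the radiation era was created by the decay of a dominant massive particle $\phi$. The radiation density is $\rho_R=bT^4$, with $b=\pi^2g/30$ and $g=10.75$. The reheating temperature is defined by $\Gamma_\phi=3H_R(\TRH)$, where $H_R$ is the expansion rate due to $\rho_R$ alone. In this model, cosmological data require $\TRH>5.96$ MeV at the 95\% confidence level \cite{Bar25}, or $\Gamma_\phi>72\;{\rm s}^{-1}$. The plasma is hotter than $\TRH$ while $\phi$ decays \cite{Sch85}. We count only production below about 17 MeV, and assume that the plasma passed through this temperature.

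Photon fusion gives the long-lived mode $a_j$ a number-to-entropy ratio of at least $\Gamma_j\,y(m_j)$. By detailed balance,
\begin{equation}
 y(m)=\frac1{(s\ell^3)_\infty}\int dt\,\ell^3\,\frac{m^2T}{2\pi^2}K_1(m/T)\;,
 \label{ydef}
\end{equation}
where $\ell$ is the scale factor and $s$ the entropy density. We now bound $y$ from below.

Let $\tau=\Gamma_\phi t$, and normalize $\ell\to\tau^{2/3}$ at early times. With $U=4b\TRH^4$, the background equations are
\begin{gather}
 \rho_\phi\ell^3=Ue^{-\tau}\;,\qquad
 \rho_R\ell^4=U\int_0^\tau d\tau'\,\ell(\tau')\,e^{-\tau'}\;,\nonumber\\
 (d\ell^{3/2}/d\tau)^2=(\rho_\phi+\rho_R)\ell^3/U\;.
\end{gather}
The last right-hand side decreases with time and lies between $e^{-\tau}$ and 1. So $\ell^3/\tau^2$ decreases and lies between $e^{-\tau/2}$ and 1. Using $\ell(\tau')/\ell(\tau)\ge(\tau'/\tau)^{2/3}$ and Jensen's inequality, we find $\rho_R\ell^3\ge\frac35U\tau e^{-5\tau/8}$. In terms of $\sigma=\tau e^{5\tau/8}$, these bounds give
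\begin{gather}
 T^4\ge\frac{12\,\TRH^4}{5\sigma}\;,\qquad
 \ell^3d\tau\ge e^{-3\tau}\sigma^2d\sigma\;,\nonumber\\
 (s\ell^3)_\infty\le\tfrac43\,[4\Gamma(\tfrac53)]^{3/4}\,b\TRH^3=3.49\,b\TRH^3\;.
 \label{bg}
\end{gather}

The function $TK_1(m/T)$ increases with $T$, so we may insert Eq.~(\ref{bg}) into Eq.~(\ref{ydef}). Put $\zeta=m/\TRH$ and $\sigma=\frac{12}5(\xi/\zeta)^4$, and keep only $\xi\ge8$, which corresponds to $T\lesssim m/8$. Then
\begin{align}
 \Gamma_\phi\,y&\ge0.227\,\zeta^{-9}\int_8^\infty d\xi\,\xi^{10}K_1(\xi)\,e^{-3\tau}\nonumber\\
 &\ge2.48\times10^5\,\zeta^{-9}e^{-3\bar\tau}\;,
 \label{y1}
\end{align}
where $\bar\tau e^{5\bar\tau/8}=6.20\times10^4\,\zeta^{-4}$. The second line uses $K_1(\xi)\ge\sqrt{\pi/2\xi}\,e^{-\xi}$ and the convexity of $e^{-3\tau}$ in $\sigma$. The integrals needed are $\Gamma(\frac{21}2,8)=8.72\times10^5$ and $\Gamma(\frac{29}2,8)=2.25\times10^{10}$. For $m=m_\pi$ and $\TRH=5.96$ MeV we have $\zeta=22.65$ and $\bar\tau=0.207$, so
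\begin{equation}
 y(m_\pi)\ge y_0=1.18\times10^{-9}\;{\rm s}\;.
\end{equation}

For $\zeta\le11$ we use instead the epoch $T\le m/11\le\TRH$, in which $\tau>1$ by Eq.~(\ref{bg}). The bounds above then give $s\ell^3/(s\ell^3)_\infty\ge[\frac35e^{-5/8}/\Gamma(\frac53)]^{3/4}=0.46$ and $\rho_R/\rho_\phi\ge\frac35e^{3/8}$, so that $H\le1.47H_R$. Entropy does not decrease, and therefore $dt\ge|dT|/HT$. Since $\int_{11}^\infty\xi^3K_1\,d\xi\ge11^3K_2(11)$,
\begin{equation}
 y\ge0.31\,\frac{45\times11^3K_2(11)}{4\pi^4g\,H_R(m)}
 =\frac{9.9\times10^{-5}}{\zeta^2\,\Gamma_\phi}\;.
 \label{y2}
\end{equation}
The fall of $g$ at electron annihilation only increases $y$.

Both bounds on $m^2y$ depend on $\zeta$ alone. In units of $m_\pi^2y_0$, Eq.~(\ref{y2}) gives 2.3. Equation~(\ref{y1}) gives 2.6, 2.8, and 1 at $\zeta=11$, 17, and 22.65, and its logarithm is concave in $\ln\zeta$. Thus, for every $\TRH\ge5.96$ MeV,
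\begin{equation}
 \omega\equiv\frac{m\,y(m)}{m_\pi y_0}\ge
 \begin{cases}2/x\;,&x\le3/4\;,\\1/x\;,&3/4<x\le1\;.\end{cases}
 \label{omega}
\end{equation}

Very close to the pole we must also allow for the medium, which shifts the pion mass by $d$ and raises its width to $\Gamma_T\ge\Gamma_\pi$. The one-loop shift is $d=m_\pi^2TK_1(m_\pi/T)/8\pi^2f_\pi^2$ \cite{Gas87}, or 71 eV at $T=m_\pi/8$. The pion polarizability contributes a few eV. The pion density at this temperature is $9\;{\rm MeV}^3$, so a $\pi\pi$ cross section of 10 mb adds about 0.2 keV to the width. We need only $|d|\le d_0=100$ eV and $\Gamma_T\le5$ keV.

In the production rate, the last factor of Eq.~(\ref{pole}) becomes $\Gamma_T/[(\Delta-d)^2+\Gamma_T^2/4]$. The modes at $\pm\Delta$ have the same vacuum lifetime, so only their average enters. By convexity this average is at least
\[
 \frac{\Gamma_T}{\Delta^2+d_0^2+\Gamma_T^2/4}\ge
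 \frac{\Gamma_\pi}{\Delta^2+d_0^2+\Gamma_\pi^2/4}\;,
\]
where the inequality holds because $\Gamma_T\Gamma_\pi\le4d_0^2$. Near the pole we may therefore use
\begin{equation}
 \omega\ge\frac{D^2}{D^2+d_0^2}\;,\qquad D^2=\Delta^2+\Gamma_\pi^2/4\;.
 \label{medium}
\end{equation}

\textit{Limits on $\fPQ$ from the microwave background.}---Planck's measurements of the cosmic microwave background (CMB) bound the power deposited by dark matter annihilation. Per comoving volume this power is $p_{\rm ann}\rho_{\rm DM}^2(1+z)^3$, with $\rho_{\rm DM}=1.26\times10^{-6}\;{\rm GeV\,cm^{-3}}$. The limit is $p_{\rm ann}<3.2\times10^{-28}\;{\rm cm^3\,s^{-1}\,GeV^{-1}}$ at the 95\% confidence level \cite{Pla20}. The sensitivity is concentrated around $z=600$ \cite{Sla16}. We regard a tower as excluded if its power exceeds this limit at all redshifts $100\le z\le1100$.

Injected power is converted to deposited power by an efficiency $f_{\rm eff}$ \cite{Sla16}. For photons it tends to 0.4 at high energy, with a peak around 10--100 MeV and a trough at MeV energies. We adopt the conservative values 0.4 at $m_\pi/2$, 0.2 from there down to 50 MeV, and 0.1 below.

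Suppose that the modes have no faster invisible decay. The comoving injected power is then at least $s_0\sum_jm_jy(m_j)\Gamma_j^2e^{-\Gamma_jt}$, with $s_0=2891\;{\rm cm^{-3}}$. Writing $h_j^2=\Gamma_jt$, the condition for exclusion is
\begin{equation}
 S\equiv\sum_jf_{\rm eff}\,\omega_j\,h_j^4e^{-h_j^2}>
 S_c\equiv\frac{p_{\rm ann}\rho_{\rm DM}^2(1+z)^3t^2}{s_0m_\pi y_0}\;.
 \label{crit}
\end{equation}
At $z=1100$ the age is $t_*=1.15\times10^{13}$ s, and $S_c=200$. At all times $(1+z)^3t^2\le4/(9\Omega_mH_0^2)=2.96\times10^{35}\;{\rm s}^2$, so $S_c<335$. Which modes contribute to $S$ is decided by
\begin{equation}
 \lambda=\epsilon\sqrt{2\Gamma_\pi t}
 =\frac{8.5\times10^{12}\GeV}{\fPQ}\,\sqrt{t/t_*}\;.
\end{equation}
We consider towers with
\begin{equation}
 \begin{aligned}
 \cN&\ge3\times10^6&&(\delta=1)\;,\\
 R^{-1}&\le20\;{\rm keV}&&(\delta=2,3,4)\;,
 \end{aligned}
 \label{domain}
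\end{equation}
and values of $\fPQ$ allowed by Eq.~(\ref{sn}). These values exceed $5\times10^{11}$ GeV, so $\lambda<114$ for $z\ge100$.

First let $\lambda\le0.05$. The contributing modes are then near the pole, and Eq.~(\ref{pole}) gives $h=\Delta_0/D$ with $\Delta_0=\lambda m_\pi/2$. We integrate over both signs of $\Delta$, using $|d\Delta|\ge|dD|$ and Eq.~(\ref{medium}):
\begin{equation}
 S\ge0.4\,\frac{\cN\lambda}{2}\int_0^{2\Delta_0/\Gamma_\pi}
 \frac{h^2e^{-h^2}\,dh}{1+h^2d_0^2/\Delta_0^2}\;.
\end{equation}
For $\fPQ\le M_{\rm Pl}$ and $t\ge t_*$ the upper limit exceeds 11 and can be taken to infinity. The weight $h^2e^{-h^2}$ has integral $\sqrt\pi/4$ and gives $\langle h^2\rangle=3/2$. By Jensen's inequality,
\begin{equation}
 S\ge0.4\,\frac{\sqrt\pi}{8}\,\frac{\cN\lambda}{1+3d_0^2/2\Delta_0^2}\;.
 \label{Spole}
\end{equation}
For $\Delta_0\gg d_0$ the power thus falls as $t^{-3/2}$, and it contains only one inverse power of $\fPQ$.

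We have neglected $c$ and the smooth mass dependence of the other factors. These corrections are of order $10\lambda$, and at first order they cancel between $\pm\Delta$. They are negligible where Eq.~(\ref{Spole}) is close to $S_c$, which requires $\lambda\lesssim10^{-3}$. They are harmless at $\lambda=0.05$, where Eq.~(\ref{Spole}) is about 40 times $S_c$ or more.

Now let $\lambda>0.05$. The modes at the pole have already decayed, and we must show that lighter ones take their place. By Eq.~(\ref{off}), $h(x)=L(q-c)$ with $L=\lambda x^{3/2}$. This function runs from 0 at $x=0$ to $+\infty$ at $x=1$. Let $x_2$ be the first point where $|h|=2$, and $x_1$ the last earlier point where $|h|=1$. On $[x_1,x_2]$ we have $h^4e^{-h^2}>0.29$ and, with $P=Lq$,
\begin{equation}
 |x\,h'|=|\tfrac32h+2P(1+q)|\le3+2P(1+q)\;.
\end{equation}
Two bounds on $P$ hold in this interval. The first is $P=h+Lc\le2+5.7L$. For the second, $q(x/2)\le q(x)/4$ implies
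\[
 -2\le h(x/2)\le2^{-3/2}\,[h(x)-\tfrac34P]\;,
\]
so that $P<10.3$. If $q\le9$, then $|xh'|\le209$. If $q>9$, then $L>0.046$, and the two bounds give $Pq=P^2/L<112$. In either case $|xh'|<250$, and therefore $\ln(x_2/x_1)>1/250$.

These modes have $q<50$, so they lie more than 1 MeV from the pole and its thermal shift is irrelevant. Equation~(\ref{omega}) and our efficiencies give $f_{\rm eff}\,\omega\ge0.2/x$. Hence
\begin{equation}
 S>\frac{0.2\times0.29}{2\times250}\,\cN x_1^{\delta-1}
 =1.16\times10^{-4}\,\cN x_1^{\delta-1}\;.
\end{equation}
From $|h(x_1)|=1$ and $\lambda<114$ it follows that $x_1>0.013$. Equation~(\ref{domain}) then implies $\cN x_1^{\delta-1}\ge3\times10^6$, so $S>348>S_c$. No allowed window is left above the supernova limit.

The end of the excluded range is thus fixed by Eq.~(\ref{Spole}). Its ratio to $S_c$ grows with $t$, because the scale factor grows at least as fast as $t^{1/2}$. It suffices to impose Eq.~(\ref{crit}) at $t_*$. An allowed value $\fPQ\le M_{\rm Pl}$ must therefore satisfy
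\begin{equation}
 \fPQ\left[1+\Big(\frac{\fPQ}{4.7\times10^{18}\GeV}\Big)^2\right]
 \gtrsim3\times10^9\,\cN\GeV\;,
 \label{main}
\end{equation}
where we have rounded the coefficient down from $3.8\times10^9$. This is our main result. For $\cN\gtrsim3\times10^{10}$ it leaves no value below $M_{\rm Pl}$. Table~\ref{tab} collects the limits.

\begin{table*}[!t]
\caption{\label{tab}Lower limits on $\fPQ$ in GeV for the models of Ref.~\cite{Hor01}. The solar column is the better of the two limits given there. The entry $M_{\rm Pl}$ means that the excluded range reaches the Planck mass. Dots mark towers outside the domain (\ref{domain}).}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$n$&$M_H$/TeV&$R$/keV$^{-1}$&$\delta$&$\cN$&Solar \cite{Hor01}&SN, Eq.~(\ref{sn})&NA62, Eq.~(\ref{lab})&CMB, Eq.~(\ref{main})\\
\hline
2&100&1220&1&$3.3\times10^{8}$&$9\times10^4$&$6\times10^{12}$&$2\times10^{10}$&$9\times10^{17}$\\
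&&&2&$1.7\times10^{17}$&$1\times10^6$&$4\times10^{16}$&$5\times10^{14}$&$M_{\rm Pl}$\\
2&1000&12.2&1&$3.3\times10^{6}$&$3\times10^4$&$6\times10^{11}$&$9\times10^{8}$&$1\times10^{16}$\\
&&&2&$1.7\times10^{13}$&$1\times10^5$&$4\times10^{14}$&$5\times10^{12}$&$M_{\rm Pl}$\\
3&1&53&1&$1.4\times10^{7}$&$4\times10^4$&$1\times10^{12}$&$4\times10^{9}$&$4\times10^{16}$\\
&&&2&$3.2\times10^{14}$&$2\times10^5$&$2\times10^{15}$&$2\times10^{13}$&$M_{\rm Pl}$\\
&&&3&$4.6\times10^{21}$&$1\times10^6$&$2\times10^{18}$&$9\times10^{16}$&$M_{\rm Pl}$\\
3&10&1.14&1&$3.1\times10^{5}$&$2\times10^4$&$2\times10^{11}$&$8\times10^{7}$&$\cdots$\\
&&&2&$1.5\times10^{11}$&$3\times10^4$&$3\times10^{13}$&$5\times10^{11}$&$M_{\rm Pl}$\\
&&&3&$4.6\times10^{16}$&$6\times10^4$&$6\times10^{15}$&$3\times10^{14}$&$M_{\rm Pl}$\\
4&1&0.11&1&$3.0\times10^{4}$&$5\times10^2$&$6\times10^{10}$&$8\times10^{6}$&$\cdots$\\
&&&2&$1.4\times10^{9}$&$1\times10^3$&$3\times10^{12}$&$5\times10^{10}$&$3\times10^{18}$\\
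&&&3&$4.1\times10^{13}$&$3\times10^3$&$2\times10^{14}$&$8\times10^{12}$&$M_{\rm Pl}$\\
&&&4&$9.6\times10^{17}$&$8\times10^3$&$1\times10^{16}$&$1\times10^{15}$&$M_{\rm Pl}$
\end{tabular}
\end{ruledtabular}
\end{table*}

A weaker limit follows from the CMB spectrum, and it needs the modes to survive only until $10^9$ s. In that epoch $\rho_\gamma=0.384\,sT$ and $T^2t=1.32\;{\rm MeV^2\,s}$. We apply Eq.~(\ref{Spole}) without the efficiency 0.4. The fractional energy release per unit $\ln t$ is then $0.20\,\cN\,{\rm GeV}/\fPQ$, divided by the same denominator. Energy released between $10^8$ and $10^9$ s produces a chemical potential $\mu=1.4\,\Delta\rho_\gamma/\rho_\gamma$, and FIRAS requires $|\mu|<9\times10^{-5}$ \cite{Fix96}. Evaluating the denominator at $10^8$ s, we obtain
\begin{equation}
 \fPQ\left[1+\Big(\frac{\fPQ}{1.4\times10^{16}\GeV}\Big)^2\right]
 \gtrsim7\times10^3\,\cN\GeV\;.
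 \label{firas}
\end{equation}
This applies for $2\times10^{12}\GeV\le\fPQ\le10^{17}$ GeV, where $\lambda<0.05$ and $2\Delta_0/\Gamma_\pi>4$.

\textit{Discussion.}---The NA62 limit improves every entry of Ref.~\cite{Hor01}, by factors from $4\times10^3$ to about $10^{11}$, and it uses no stellar or cosmological input. It is weaker than the supernova limit. The CMB limit is stronger than the supernova limit in all twelve entries to which it applies. For the two sparsest towers we have not improved on Eq.~(\ref{sn}).

The gain has a simple origin. A mode that decays at a given time has a fixed width, and hence a fixed abundance, whatever the value of $\fPQ$. Raising $\fPQ$ only moves such modes closer to the pole, and their number falls as $\cN/\fPQ$. Stellar emission falls as $\cN/\fPQ^2$, and the photon signal of long-lived nonresonant relics as $\cN/\fPQ^4$.

In the same cosmology, relic KK gravitons bound $R$ itself \cite{Hal99} and already disfavor the values of $M_H$ in Table~\ref{tab}. We keep those values for comparison with Ref.~\cite{Hor01}. For $n=1$ the graviton bound of Ref.~\cite{Lan26b} is $R\lesssim0.2\;\mu$m. In that allowed range, and for $R\ge2.2$ nm, Eq.~(\ref{main}) reads
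\begin{equation}
 \fPQ\gtrsim4\times10^{15}\GeV\times(R/{\rm nm})\;.
\end{equation}
At $R=0.2\;\mu$m this is $8\times10^{17}$ GeV. At the same radius, Eq.~(\ref{sn}) gives $6\times10^{12}$ GeV, and the abundance computed in Ref.~\cite{Lan26a} exceeds that of dark matter only below about $10^{11}$ GeV.

One can also estimate the reach of nonresonant decays. Rescaling the gamma-ray bound of Ref.~\cite{Lan26b} with the axion-to-graviton ratios of abundances and widths in Ref.~\cite{Lan26a} gives roughly $2\times10^{15}\,|E/N-1.92|\,(R/0.2\;\mu{\rm m})^{1/4}$ GeV. At the largest radius our limit is more than two orders of magnitude higher, even for $E/N=0$.

Equation~(\ref{main}) is a recast of the published Planck limit, not a new likelihood analysis. Its coefficient is proportional to $\kappa f_{\rm eff}\,y_0$. We have omitted production above 17 MeV and any gain from $\pi\pi$ collisions, both of which would strengthen it. If instead the Universe began abruptly at 5.96 MeV and was never hotter, $y(m_\pi)$ would be about 2700 times smaller.

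Fast decays within the bulk could remove the modes before recombination. For gravitons in a nearly flat dimension, such cascades have been found to be strongly suppressed \cite{Lan26b}. If they occur for axions with lifetimes above $10^9$ s, Eq.~(\ref{firas}) remains. For $n=\delta=2$ and $M_H=1000$ TeV it gives $3\times10^{16}$ GeV, about 70 times the supernova limit.

\textit{Summary.}---A bulk QCD axion with a dense KK spectrum has modes that resonate with the neutral pion, and no choice of $E/N$ hides them. Invisible pion decay gives the laboratory limit (\ref{lab}). Under the stated assumptions on reheating and bulk decays, the relic modes give the limit (\ref{main}), which is linear in the KK multiplicity. It exceeds the SN 1987A limit by four to five orders of magnitude for one extra dimension. In the two models where solar searches gave $\fPQ\gtrsim10^6$ GeV, it extends the excluded range to the Planck mass.

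\end{document}
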